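\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\B}{\mathbb B}\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}\newcommand{\F}{\mathbb F}\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}\newcommand{\Y}{\mathbb Y}\newcommand{\E}{\mathcal E}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Forest Algebras Have No Krohn--Rhodes Prime Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boja\'nczyk, Straubing and Walukiewicz asked for a Krohn--Rhodes theorem for trees. We show that there is no prime decomposition theorem of this kind, whichever algebras are declared to be the easy ones. For every proper wreath-closed class we construct a forest algebra that cannot be assembled from weaker algebras, and yet divides a wreath product of two primes, neither of which generates it. The failure persists for unordered trees, for aperiodic algebras, for ranked trees and, on ranked trees, for two-sided products. The proof rests on a primality criterion for forest algebras.
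\end{abstract}

\maketitle

\section{Introduction}

The Krohn--Rhodes theorem~\cite{KR} says that a finite monoid divides an iterated wreath product of copies of the three-element monoid $U_2$ and of simple groups that divide it. These factors are \emph{prime}: if one of them divides a wreath product, then it divides a factor. The two statements explain much of the theory of temporal logics on words. A class of monoids that contains $U_2$ and is closed under wreath products and division is determined by its simple groups. To test a language for definability in the corresponding logic, one only has to inspect the groups in its syntactic monoid.

For trees, Boja\'nczyk, Straubing and Walukiewicz~\cite{BSW} showed that EF, CTL, CTL*, PDL, graded PDL and first-order logic with ancestor all correspond to classes of forest algebras closed under wreath products and division. They end by asking for a Krohn--Rhodes theorem in this setting, which they regard as probably the most ambitious goal of the subject. They propose several candidates for the easy algebras, in the role of $U_2$, and ask which difficult algebras should take the role of groups.

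The question is not posed formally in~\cite{BSW}, and some condition on the difficult algebras is needed, since otherwise every algebra could be called difficult. We impose one that is satisfied by primes and, in the case of words, by all finite groups. If a difficult algebra can be built from $\B$ and $\C$, then it should be possible to build it from what it shares with $\B$ and what it shares with $\C$. With this condition the answer is negative. Our results are the following.

\begin{enumerate}[(1)]
\item There is no Krohn--Rhodes theorem for forest algebras, for any proper class of easy algebras and any class of difficult ones (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). This remains true for horizontally commutative algebras, and for horizontally commutative and idempotent ones.

\item The reason is not a shortage of primes. We give a primality criterion (Theorem~\ref{thm:prime}), which shows that every forest algebra divides a prime.

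\item Above every proper class, the lattice of wreath-closed classes is not even modular, and an algebra can have two prime decompositions with no common refinement (Section~\ref{sec:appl}).

\item The aperiodic case, which is of particular interest in~\cite{BSW}, is no better. There is a four-element aperiodic algebra outside graded PDL all of whose prime divisors are first-order (Theorem~\ref{thm:small}). If the easy class omits any aperiodic algebra, then the decomposition in~(1) fails for an aperiodic algebra (Theorem~\ref{thm:aper}).

\item The result in~(1) also holds for ranked trees, both for the cascade product and for its two-sided version (Theorem~\ref{thm:ranked}).
\end{enumerate}

\noindent\emph{Plan of the paper.} Section~\ref{sec:defs} fixes the definitions and states the main theorem. Section~\ref{sec:primes} is about primes. The main theorem is proved in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}. Sections~\ref{sec:aper} and~\ref{sec:ranked} adapt the construction to aperiodic algebras and to ranked trees.

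Cascades of tree automata go back to Ricci~\cite{Ricci}, and \'Esik and Weil~\cite{EW} use two-sided products to characterize logics on ranked trees. VanderWerf~\cite{VW} studied wreath decompositions in universal algebra; see also~\cite{BM,Blu}. In that setting a term may repeat a variable, and our results do not apply to it. For forest algebras, decomposition theorems are known for particular classes~\cite{BSW,KS,HKS}. We are not aware of an earlier proof that a general prime decomposition is impossible.

Our tools have well-known ancestors in semigroup theory~\cite{Eil,RS}. Simulations are relational morphisms, and tiles are borrowed from the holonomy theorem. Theorem~\ref{thm:prime} works at a single object of a derived category, a construction that Straubing~\cite{Str} extended to forests.

\section{Forest Algebras and Decompositions}\label{sec:defs}

\subsection{Wreath products and closed classes}
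A \emph{forest algebra} is a pair $\A=(H,V)$. The horizontal monoid $H$ is written additively and need not be commutative. The vertical monoid $V$ consists of maps $H\to H$ and contains all \emph{translations} $h\mapsto h+k$ and $h\mapsto k+h$. All algebras are finite, and $|\A|$ means $|H|$. An algebra is \emph{aperiodic} if no map in $V$ has a cycle of length greater than one.

The \emph{wreath product} $(B,V_1)\circ(C,V_2)$ has horizontal monoid $B\times C$. Its vertical monoid consists of the maps
\[
(u,f)(b,c)=(ub,f(b)c),\qquad u\in V_1,\quad f:B\to V_2 .
\]
We say that $(H,V)$ \emph{divides} $(D,W)$, and write $(H,V)\prec(D,W)$, if there is a homomorphism $\psi$ from a submonoid $K$ of $D$ onto $H$ with the following property: for every $v\in V$ there is $w\in W$ with $wK\subseteq K$ and $\psi(wk)=v\psi(k)$ for all $k\in K$. This is equivalent to being a quotient of a subalgebra~\cite[Lemma~4.1]{BSW}. A nontrivial algebra $\mathbb P$ is \emph{prime} if $\mathbb P\prec\B\circ\C$ implies $\mathbb P\prec\B$ or $\mathbb P\prec\C$.

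A class of algebras is \emph{closed} if it is closed under wreath products and division, and \emph{proper} if it omits some algebra. We write $\cl{\mathcal X}$ for the least closed class containing $\mathcal X$. For a closed class $\E$ we write $\E[\A]$ for $\cl{\E\cup\{\A\}}$. In logical terms, $\E[\A]$ is the logic of $\E$ extended with temporal operators for the languages recognized by $\A$~\cite[Corollary~5.1]{BSW}.

\subsection{What a Krohn--Rhodes theorem would say}

\begin{defi}\label{def:kr}
Let $\E$ be a closed class, whose members we call easy. A class $\mathcal P$ is a \emph{Krohn--Rhodes family} over $\E$ if it satisfies two conditions.
\begin{enumerate}[(KR1)]
\item Every algebra $\A$ belongs to $\cl{\E\cup(\mathcal P\cap\E[\A])}$.
\item If $\mathbb P\in\mathcal P$ belongs to $\cl{\E[\B]\cup\E[\C]}$, then it belongs to
\[
\cl{\,\E[\mathbb P]\cap(\E[\B]\cup\E[\C])\,}.
\]
\end{enumerate}
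\end{defi}

Both conditions are deliberately weak. In (KR1) the difficult factors need not divide $\A$; they only have to be definable from it. Condition (KR2) holds for primes. It also holds for any $\mathbb P$ that must lie in $\E[\B]$ or in $\E[\C]$ whenever it lies in their join. For monoids, with $\E$ the aperiodic ones, the simple groups satisfy both conditions. So does the class of all groups, since a group divides the wreath product of its composition factors.

We call $(\A,\B,\C)$ an \emph{obstruction} over $\E$ if
\[
\A\in\cl{\{\B,\C\}}\qquad\text{and}\qquad
\A\notin\cl{\,\E[\A]\cap(\E[\B]\cup\E[\C])\,}.
\]

\begin{lem}\label{lem:obs}
If $(\A,\B,\C)$ is an obstruction over $\E$ and $\mathcal P$ satisfies \textup{(KR2)}, then \textup{(KR1)} fails for $\A$.
\end{lem}
\begin{proof}
The class $\cl{\E[\A]\cap(\E[\B]\cup\E[\C])}$ contains $\E$. By (KR2) it contains $\mathcal P\cap\E[\A]$. It does not contain $\A$.
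\end{proof}

We can now state the main result. Its proof is in Section~\ref{sec:main}.

\begin{thm}\label{thm:main}
Let $\E$ be a closed class and let $\G\notin\E$. There are an algebra $\A$ and primes $\T,\Y$ such that:
\begin{enumerate}[\upshape(i)]
\item $\Y\prec\A\prec\T\circ\Y$;
\item $\A\notin\E[\T]$ and $\A\notin\E[\Y]$;
\item if $\mathcal X\subseteq\E[\A]$ and $\A\in\cl{\mathcal X}$, then $\A$ divides a member of $\mathcal X$.
\end{enumerate}
If the horizontal monoid of $\G$ is commutative, idempotent or aperiodic, then so are those of $\A$, $\T$ and $\Y$.
\end{thm}

Thus $\A$ is irreducible, by~(iii), but not prime, by~(i) and~(ii). The three statements together show that $(\A,\T,\Y)$ is an obstruction.

\begin{cor}\label{cor:main}
No proper closed class has a Krohn--Rhodes family. The same holds within the horizontally commutative algebras, and within the horizontally commutative and idempotent ones.
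\end{cor}

\section{Prime Algebras}\label{sec:primes}

\subsection{Simulations and separation problems}
A \emph{simulation} of $\A=(H,V)$ in $\D=(D,W)$ is a relation $R\subseteq H\times D$ such that:
\begin{itemize}
\item $R$ is closed under addition;
\item every $h\in H$ is related to some element of $D$;
\item every $v\in V$ has a \emph{lift}, that is, some $w\in W$ such that $(h,d)\in R$ implies $(vh,wd)\in R$.
\end{itemize}
By the first two conditions, translations always have lifts. It is therefore enough to find lifts for the remaining generators of $V$. The sets $R(d)=\{h:(h,d)\in R\}$ are the \emph{fibres} of $R$.

\begin{lem}\label{lem:div}
$\A\prec\D$ if and only if there is a simulation of $\A$ in $\D$ whose fibres have at most one element.
\end{lem}
\begin{proof}
A division gives such a simulation. Conversely, take such an $R$ and choose $(0,z)\in R$. If $(h,0)\in R$ then $(h,z)\in R$, and so $h=0$. Hence $R\cup\{(0,0)\}$ describes a homomorphism from a submonoid of $D$ onto $H$. If $w$ lifts $v$, then $d\mapsto w(d+z)$ is the map required for a division.
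\end{proof}

A \emph{problem} consists of an algebra $\A=(H,V)$ and a nonempty set of two-element subsets of $H$, called \emph{critical pairs}. An algebra $\D$ \emph{solves} the problem if there is a simulation of $\A$ in $\D$ in which no fibre contains a critical pair. When all pairs are critical, this says that $\A\prec\D$. Simulations compose, so an algebra that is divided by a solver is again a solver.

A problem is \emph{prime} if, whenever $\B\circ\C$ solves it, $\B$ or $\C$ solves it. The algebras that do not solve a prime problem form a closed class. We shall use this in the following form.
\begin{equation}\label{eq:prime}
\text{If a member of $\cl{\mathcal X}$ solves a prime problem, so does a member of $\mathcal X$.}
\end{equation}

\subsection{A criterion for primality}
An algebra $(H,V)$ is \emph{pointed} if $V$ is generated by the translations together with some maps that fix $0$. When we define a pointed algebra, we list only these maps.

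Let $S\subseteq H$. The sets \emph{derivable} from $S$ form the least family that contains $S$ and is closed under subsets, sums $S'+S''$, and images $vS'$ with $v\in V$. If $S$ lies in a fibre of a simulation, then every set derivable from $S$ lies in some fibre. We call $S$ \emph{spreading} if $H$ is derivable from it. Note that if $\{0,k\}$ is derivable for every $k$ in a nonempty set $K$, then $K$ is derivable, because the sum of these sets contains $K$.

\begin{thm}\label{thm:prime}
A problem on a pointed algebra is prime if every critical pair is spreading.
\end{thm}
\begin{proof}
Let $R\subseteq H\times B\times C$ be a simulation in $\B\circ\C$ that solves the problem. Its projection $R_1\subseteq H\times B$ is a simulation in $\B$. Suppose that $\B$ is not a solver. Then some fibre of $R_1$ contains a critical pair, and so
\[
I=\{b\in B:R_1(b)=H\}
\]
is nonempty. It is a subsemigroup of $B$. Choose an idempotent $e$ in the minimal ideal of $I$. Then $e+I+e$ is a group with identity $e$. Put
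\[
R_2=\{(h,c):(h,e,c)\in R\}.
\]
This relation is closed under addition, every $h$ occurs in it, and its fibres are fibres of $R$. To show that $\C$ is a solver, it remains to lift each $v\in V$ that fixes $0$.

Let $(u,f)$ be a lift of $v$ along $R$. Since $v0=0$, we have $0\in R_1(ue)$. Hence $ue+e\in I$, and $e+ue+e$ belongs to the group $e+I+e$. Its inverse $d\in I$ satisfies $e+ue+d=e$. Choose $z,z'$ such that $(0,e,z)$ and $(0,d,z')$ are in $R$. For $(h,c)\in R_2$, the relation $R$ contains
\[
(0,e,z)+(vh,ue,f(e)c)+(0,d,z')=(vh,\;e,\;z+f(e)c+z').
\]
Thus $c\mapsto z+f(e)c+z'$ lifts $v$ along $R_2$.
\end{proof}

For a monoid $K$, let $\F(K)$ be the pointed algebra generated by all maps $K\to K$ that fix $0$. If $K$ is a submonoid of $K'$, then $\F(K)\prec\F(K')$.

\begin{cor}\label{cor:full}
$\F(K)$ is prime for every nontrivial $K$. Every algebra $(G,W)$ divides $\F(M)$, where $M$ is $G$ with a new identity adjoined.
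\end{cor}
\begin{proof}
Let $h\ne h'$, say with $h'\neq0$. The map that sends $h'$ to $k$ and everything else to $0$ takes $\{h,h'\}$ to $\{0,k\}$. So every pair is spreading. For the second claim, use the equality relation on $G\subseteq M$, and lift each $w\in W$ to its extension that fixes the new identity.
\end{proof}

\section{An Irreducible Algebra That Is Not Prime}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The idea is as follows. A state of $\T$ has $n$ wires, each carrying a value. The algebra $\A$ records the value on only one wire, together with the name of that wire, and so it is much smaller than $\T$. Consider an algebra that reports this value correctly. It may keep track of the whole state of $\A$. If it does not, then it can be made to lose track of which wire is being observed, and it has to compute the values on all of them.

\subsection{The three algebras}
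Let $\G=(G,W)$, and let $M$ be $G$ with a new identity $0$. Put $m=|M|$. A sum in $M$ is $0$ only if both terms are $0$. Choose $n$ so large that
\begin{equation}\label{eq:n}
m^n>m^2n^2+2\qquad\text{and}\qquad n>m^2+(m^2)!\,.
\end{equation}
Let $N=\{1,\dots,n\}$; its elements are the \emph{wires}. Regard $N$ as a monoid under $\max$, and let $L=M\times N$. We write $0$ for the identity of $L$, and $s(y)\in N$ for the second coordinate of $y\in L$.

For a monoid $K$, let $\overline K=\{0,\infty\}\cup(N\times K)$. Here $0$ is the identity, $\infty$ is absorbing, and
\[
(i,k)+(i,k')=(i,k+k'),\qquad (i,k)+(j,k')=\infty\quad\text{for }i\ne j.
\]
This operation preserves commutativity, idempotence and aperiodicity. The last sentence of Theorem~\ref{thm:main} will therefore be clear from the definitions.

A \emph{broadcast} is a map $M^n\to M^n$ of the form $u(b)=g(b_i)$, where $i\in N$ and $g:M\to M^n$ satisfies $g(0)=0$. We let $\T$ be the pointed algebra on $M^n$ generated by the broadcasts, and we put $\Y=\F(\overline L)$.

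The horizontal monoid of $\A$ is $H=\overline{M\times L}$. Apart from $0$ and $\infty$, its elements are triples $(i,x,y)$ with $i\in N$, $x\in M$ and $y\in L$. For $b\in M^n$, the \emph{tile} $S_b\subseteq H$ consists of
\begin{itemize}
\item all triples $(i,b_i,y)$ with $i\in N$ and $y\in L$;
\item the element $\infty$;
\item the element $0$, if $b=0$.
\end{itemize}
The tiles cover $H$. Directly from the definitions,
\begin{equation}\label{eq:tiles}
S_b+S_{b'}=S_{b+b'}.
\end{equation}
The algebra $\A$ is the pointed algebra on $H$ with two kinds of generators:
\begin{enumerate}[(a)]
\item every map $H\to S_0$ that fixes $0$;
\item for every broadcast $u(b)=g(b_i)$, every map $v$ that fixes $0$, sends each $(i,x,y)$ into $S_{g(x)}$, and sends all other elements to $\infty$.
\end{enumerate}
By~\eqref{eq:n},
\begin{equation}\label{eq:size}
|\Y|=mn^2+2\;<\;|\A|=m^2n^2+2\;<\;|\T|=m^n .
\end{equation}

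\begin{lem}\label{lem:TY}
$\T$ and $\Y$ are prime, $\G$ divides both, and $\Y\nprec\T$.
\end{lem}
\begin{proof}
$\Y$ is prime by Corollary~\ref{cor:full}. If $b\ne b'$ in $M^n$, we may assume that $b'_i\neq b_i$ and $b'_i\ne0$ for some $i$. For any $k\in M^n$, let $g$ send $b'_i$ to $k$ and everything else to $0$. The broadcast given by $g$ and $i$ takes $\{b,b'\}$ to $\{0,k\}$. So $\T$ is prime by Theorem~\ref{thm:prime}.

The algebra $\F(M)$ divides $\T$, by way of the constant vectors. It divides $\Y$, by way of the elements $(1,(z,1))$ with $z\in M$. Hence $\G$ divides both.

An \emph{orbit} is a set $\{b,ub,u^2b,\dots\}$ with $u$ in the vertical monoid. A map in the vertical monoid of $\T$ either acts on each wire separately or takes at most $m$ values. In both cases its orbits have at most $m+m!$ elements. An orbit in a divisor of $\T$ is the image of an orbit in $\T$. But $\Y$ has an orbit with more than $n$ elements.
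\end{proof}

\subsection{A decomposition of $\A$}
We state the next lemma in general form because it will be needed again.

\begin{lem}\label{lem:dec}
Let $R$ be a simulation of a pointed algebra $(H,V)$ in $\B$. Let $\rho:H\to K$ be a monoid homomorphism that is injective on every fibre of $R$ and satisfies $\rho^{-1}(0)=\{0\}$. Then $(H,V)\prec\B\circ\F(K)$.
\end{lem}
\begin{proof}
Relate $h$ to $(b,\rho h)$ whenever $(h,b)\in R$. This relation is closed under addition, covers $H$, and has fibres of size at most one. Suppose that $v$ fixes $0$ and has the lift $u$ along $R$. Define $f(b):K\to K$ by $f(b)(\rho h)=\rho(vh)$ for $h\in R(b)$, and let it send all other elements to $0$. Then $f(b)$ fixes $0$, and $(u,f)$ lifts $v$. Apply Lemma~\ref{lem:div}.
\end{proof}

\begin{lem}\label{lem:i}
$\Y\prec\A\prec\T\circ\Y$.
\end{lem}
\begin{proof}
Let $\rho:H\to\overline L$ delete the middle coordinate of each triple and fix $0$ and $\infty$. It is a homomorphism, and it is injective on every tile. It restricts to an isomorphism $S_0\to\overline L$. The generators of type~(a) then give $\Y\prec\A$.

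The relation $R=\{(h,b):h\in S_b\}$ is a simulation of $\A$ in $\T$. It is closed under addition by~\eqref{eq:tiles}. Generators of type~(a) lift to the zero map, which is a broadcast, and generators of type~(b) lift to the corresponding broadcast $u$. Now apply Lemma~\ref{lem:dec}.
\end{proof}

\subsection{The problem of reading a wire}
Let $\Pi$ be the problem on $\A$ whose critical pairs are
\[
\{(i,x,y),(i,x',y')\}\qquad\text{with }x\ne x'.
\]

\begin{lem}\label{lem:Pi}
$\Pi$ is prime.
\end{lem}
\begin{proof}
Take a critical pair as above, say with $x'\neq0$. Given $k\in H$, choose $b$ with $k\in S_b$. Let $g$ send $x'$ to $b$ and everything else to $0$. There is a generator of type~(b), for this $g$ and $i$, that sends the triples $(i,x',\cdot)$ to $k$ and the other triples on wire $i$ to $0$. It takes our pair to $\{0,k\}$. So the pair is spreading, and Theorem~\ref{thm:prime} applies.
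\end{proof}

Next we show that $\A$ can carry out the broadcasts on whole tiles. Let $F_{i,x}=\{(i,x,y):y\in L\}$. For a broadcast $u(b)=g(b_i)$, let $v_u$ be the generator of type~(b) given by
\[
v_u(i,x,y)=\begin{cases}0&\text{if }g(x)=0,\\
(s(y),\,g(x)_{s(y)},\,0)&\text{otherwise.}\end{cases}
\]
The coordinate $y$ selects the output wire, and adding $S_0$ restores all values of $y$. Therefore
\begin{equation}\label{eq:key}
v_uF_{i,x}+S_0=S_{g(x)}.
\end{equation}

\begin{lem}\label{lem:dich}
If $\D$ solves $\Pi$, then $\A\prec\D$ or $\T\prec\D$.
\end{lem}
\begin{proof}
Let $Q$ be a simulation of $\A$ in $\D$ that solves $\Pi$. If all its fibres have at most one element, then $\A\prec\D$. Otherwise a fibre contains two elements $h\ne h'$, say with $h'\ne0$. For every $k\in S_0$, some generator of type~(a) takes $\{h,h'\}$ to $\{0,k\}$. So $S_0$ is derivable from $\{h,h'\}$, and $S_0\subseteq Q(d_0)$ for some $d_0$. We claim that
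\[
P=\{(b,d):S_b\subseteq Q(d)\}
\]
is a simulation of $\T$ in $\D$ with fibres of size at most one. By Lemma~\ref{lem:div}, this will finish the proof.

The relation $P$ is closed under addition by~\eqref{eq:tiles}. If $b\ne b'$, then $S_b\cup S_{b'}$ contains a critical pair, so the fibres of $P$ have at most one element.

Let $u(b)=g(b_i)$ be a broadcast, and let $w$ lift $v_u$ along $Q$. If $(b,d)\in P$, then $F_{i,b_i}\subseteq Q(d)$, and~\eqref{eq:key} gives $S_{u(b)}\subseteq Q(wd+d_0)$. Thus $d\mapsto wd+d_0$ lifts $u$ along $P$.

Finally, every $b\in M^n$ occurs in $P$. Fix $x\neq0$ in $M$. The set $F_{1,x}$ is contained in $\{(1,x,0)\}+S_0$, so it lies in a fibre of $Q$. Apply~\eqref{eq:key} with $i=1$ and any $g$ such that $g(x)=b$. It shows that $S_b$ lies in a fibre of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement~(i) is Lemma~\ref{lem:i}. Since $\G$ divides $\T$, $\Y$ and hence $\A$, none of these three algebras is in $\E$.

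For~(ii), recall that $\Y$ is prime, is not in $\E$, and does not divide $\T$. By~\eqref{eq:prime} it is not in $\E[\T]$, and so neither is $\A$. By Lemma~\ref{lem:dich}, no member of $\E$ solves $\Pi$. By the same lemma and~\eqref{eq:size}, $\Y$ does not solve $\Pi$. As $\Pi$ is prime and $\A$ solves it, $\A\notin\E[\Y]$.

For~(iii), suppose that $\mathcal X\subseteq\E[\A]$ and $\A\in\cl{\mathcal X}$. By~\eqref{eq:prime}, some $\D\in\mathcal X$ solves $\Pi$. Now $\T$ is prime, is not in $\E$, and is too large to divide $\A$. Hence $\T\notin\E[\A]$, and in particular $\T\nprec\D$. Lemma~\ref{lem:dich} gives $\A\prec\D$.
\end{proof}

The proof shows where trees differ from words. In the holonomy theorem, the group that permutes the tiles divides the original monoid. Here tiles can also be added, and the algebra $\T$ that they form is too large to be recovered from $\A$.

\section{Applications}\label{sec:appl}

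In the first three subsections, $\E$ is any proper closed class and the notation is that of Section~\ref{sec:main}.

\subsection{The lattice of closed classes}
Closed classes form a lattice, in which the meet is intersection. For monoids, the part of this lattice above $U_2$ is distributive, by the Krohn--Rhodes theorem. For forest algebras, Theorem~\ref{thm:main} gives $\E[\Y]\subseteq\E[\A]$ and
\[
\E[\Y]\vee(\E[\T]\cap\E[\A])\ \subsetneq\ (\E[\Y]\vee\E[\T])\cap\E[\A].
\]
Indeed, $\A$ belongs to the right side by~(i), and does not belong to the left side by~(ii) and~(iii). So the modular law fails above every proper closed class.

\subsection{Decompositions with no common refinement}
One might allow prime factors from outside $\E[\A]$, and hope for a canonical choice of them. This fails too. We have the two prime decompositions $\A\prec\T\circ\Y$ and $\A\prec\F(H)$. Let $\mathbb P\notin\E$ be a prime that belongs both to $\E[\T]\vee\E[\Y]$ and to $\E[\F(H)]$. It divides $\F(H)$, so it is smaller than $\T$. It divides $\T$ or $\Y$, so $\A\nprec\mathbb P$. By Lemma~\ref{lem:dich} it does not solve $\Pi$. Hence $\E$ and all such primes together do not generate $\A$.

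\subsection{Large primes}
For every algebra $\B$, Corollary~\ref{cor:full} gives arbitrarily large primes $\F(K)$ that are divided by both $\G$ and $\B$. They lie outside $\E$. This has two consequences.

First, $\E$ together with finitely many further algebras still generates a proper class. This is an analogue, for the class of all regular languages and over any proper base, of the infinite base theorem~\cite[Theorem~5.5]{BSW}.

Second, one cannot replace (KR2) by another familiar property of groups, closure under division. If $\mathcal P$ satisfies (KR1), then each of these primes divides a member of $\mathcal P$. If $\mathcal P$ is also closed under division, then it contains every algebra.

\subsection{A four-element example}
A monoid without nontrivial prime group divisors is aperiodic, and hence first-order. We show that prime divisors do not detect non-definability for forests, even in a very small case.

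We use two results of~\cite{BSW}. By their Theorem~5.2, graded PDL corresponds to the closure of the \emph{path algebras}. These are the algebras with a commutative aperiodic horizontal monoid that satisfy $vg+vh=v(g+h)+v0$, and $u(g+h)=u(g+uh)$ for idempotent $u$. First-order logic corresponds to the closure of the aperiodic path algebras.

By their Theorem~8.2, no algebra of graded PDL has \emph{horizontal confusion}. This is a term with several holes, together with a set $S$ of at least two values, such that after any one hole is filled with any value in $S$, every value in $S$ can still be obtained by filling the other holes from $S$.

Let $\mathbb W$ have horizontal monoid $\{0,1,2,\infty\}$, where every sum greater than $2$ is $\infty$. Its vertical monoid is generated by the translations and the maps
\[
a:\ 0\mapsto1,\qquad\qquad b:\ 1\mapsto0,\quad 2\mapsto1,
\]
which send all other arguments to $\infty$. Define the \emph{weight} of a forest over $\{a,b\}$ as the number of $a$'s minus the number of $b$'s. The value of a forest in $\mathbb W$ is its weight, provided that this is at most $2$ and every subtree has weight $0$ or $1$. Otherwise the value is $\infty$.

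\begin{thm}\label{thm:small}
$\mathbb W$ is aperiodic and is not an algebra of graded PDL, but all its prime divisors are algebras of first-order logic.
\end{thm}
\begin{proof}
Each map in the vertical monoid fixes $\infty$, and sends every other $h$ to $h+c$ or to $\infty$, for some fixed integer $c$. So $\mathbb W$ is aperiodic. The term $b(\Box+\Box+\Box)$ and the set $\{0,1\}$ form a horizontal confusion.

Let $\mathbb Z_p$ be the group of integers modulo $p$ with its translations. Let $\mathbb K$ be the monoid $\{0,1,2,\infty\}$ with its translations and all constant maps. It is an aperiodic path algebra. We claim that, for every $p\geq2$,
\[
\mathbb W\prec\mathbb Z_p\circ\mathbb K\circ\mathbb K .
\]
The first factor computes weights modulo $p$. At each node the second factor thus knows the residue of the subtree. It applies the constant map $0$ or $1$ if that is the residue, and the constant map $\infty$ otherwise. The third factor sees the label $c$ of a node and the second component $h$ of the forest below it. It applies the constant map $\infty$ if $ch=\infty$, and the identity otherwise.

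By induction on the forest, if the third component is $0$, then the second component is the value in $\mathbb W$. If the third component is $\infty$, then a lowest node at which the constant map was applied has value $\infty$ in $\mathbb W$, and so does the whole forest. The three components therefore determine the value in $\mathbb W$, which proves the claim.

A prime divisor of $\mathbb W$ must now divide $\mathbb K$, or else divide both $\mathbb Z_2$ and $\mathbb Z_3$. The second case is impossible.
\end{proof}

It follows that no closed class between first-order logic and graded PDL can be described by forbidding prime divisors. Aperiodic tree languages that are not first-order have long been known~\cite{Heu,Pot}. The use of linear algebra to solve a ``one in three'' promise is familiar from promise constraint satisfaction~\cite{BG}.

\section{Aperiodic Algebras}\label{sec:aper}

The algebra $\A$ of Section~\ref{sec:main} contains many groups. They can be removed by requiring two equal copies of the input to each generator, much as in Potthoff's example of binary trees of even depth~\cite{Pot}.

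\begin{thm}\label{thm:aper}
If a closed class $\E$ omits an aperiodic algebra $\G$, then there is an obstruction $(\A_2,\B,\C)$ over $\E$ in which $\A_2$ is aperiodic.
\end{thm}

The rest of this section gives the proof. We keep the notation of Section~\ref{sec:main}, and identify the horizontal monoid of $\Y$ with $S_0$.

\subsection{Doubling}
Extend each $w\in W$ to $M$ by $w0=0$. The pointed algebra $\G'$ generated by these maps is aperiodic, and $\G\prec\G'$. We single out some \emph{plain maps}.
\begin{itemize}
\item On $M^n$, a plain map applies one $w\in W$ to every wire.
\item On $H$, a plain map fixes $0$ and $\infty$ and sends $(i,x,(z,r))$ to $(i,wx,(w'z,\lambda r))$. Here $w,w'\in W$, and $\lambda:N\to N$ is order-preserving.
\item On $S_0$, the plain maps are the restrictions of those on $H$.
\end{itemize}
A product of plain maps and translations of $H$ has no nontrivial cycles. Indeed, it fixes $\infty$, and it either fixes $0$ or omits $0$ from its image. On each wire it either sends everything to $\infty$ or acts on each coordinate by a map without nontrivial cycles.

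Let $K$ be the horizontal monoid of $\A$, $\T$ or $\Y$. The \emph{double} $\A_2$, $\T_2$ or $\Y_2$ is a pointed algebra on $(K\times K)\cup\{\bot\}$, where $\bot$ is absorbing. We call the two coordinates \emph{slots}. There are two kinds of generators, all of which fix $\bot$.
\begin{itemize}
\item A \emph{move} reads one slot and applies a plain map to it. It writes the result in one of the slots and $0$ in the other.
\item For each listed generator $v$ of the original algebra, there is a \emph{gate}. It sends $(h,h)$ to $(vh,0)$, and $(h,h')$ to $\bot$ when $h\ne h'$.
\end{itemize}

\begin{lem}
$\A_2$ is aperiodic.
\end{lem}
\begin{proof}
Let $p$ be a product of translations, moves and gates. We may assume that it contains a move or a gate, and no translation by $\bot$. After a move or a gate, the value is either $\bot$ or a pair with one slot independent of the argument. A later gate therefore has at most one output other than $\bot$. So if $p$ contains a gate, then $p^2$ takes at most one value other than $\bot$, and $p$ has no nontrivial cycle.

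If $p$ contains no gate, then on $H\times H$ it is constant, or it has the following form. It reads one slot, applies a product $q$ of plain maps and translations, writes the result in one slot, and writes a constant in the other. If it reads and writes the same slot, then a cycle of $p$ gives a cycle of $q$ of the same length. Otherwise $p^2$ is constant on $H\times H$.
\end{proof}

\subsection{Three prime problems}
An algebra \emph{resolves} a double if it solves the problem whose critical pairs are all pairs of distinct elements of $K\times K$. Let $\Pi_2$ be the problem on $\A_2$ whose critical pairs are $\{(h,0),(h',0)\}$ with $\{h,h'\}$ critical for $\Pi$.

\begin{lem}
$\Pi_2$ is prime, and so are the problems of resolving $\T_2$ and $\Y_2$.
\end{lem}
\begin{proof}
Two distinct elements of $K\times K$ are sent by some move to distinct elements of $K\times\{0\}$. From $S\times\{0\}$ we can derive $S\times S$ by a move and a sum, and then $vS\times\{0\}$ by a gate. So the earlier proofs of spreading, which used only listed generators and sums, show that $K\times\{0\}$ is derivable from any critical pair. From it we derive $K\times K$, then $\{(0,0),\bot\}$ by a gate, and the whole monoid by adding these two sets. Apply Theorem~\ref{thm:prime}.
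\end{proof}

\begin{lem}\label{lem:dich2}
If $\D$ solves $\Pi_2$, then it resolves $\T_2$, or it resolves both $\A_2$ and $\Y_2$.
\end{lem}
\begin{proof}
Let $Q$ be a simulation that solves $\Pi_2$. Suppose first that no fibre contains two elements of $H\times H$. Then $\D$ resolves $\A_2$. It also resolves $\Y_2$, whose generators are restrictions of generators of $\A_2$.

Otherwise, moves, gates of type~(a) and sums give $d_0$ with $S_0\times S_0\subseteq Q(d_0)$. Relate $(b,b')$ to $d$ if $S_b\times S_{b'}\subseteq Q(d)$, and relate $\bot$ to every $d$. This relation is closed under addition. Two distinct pairs cannot be related to the same $d$, since a move would then produce a fibre of $Q$ containing a critical pair.

To lift a move of $\T_2$ that uses $w$, lift the corresponding move of $\A_2$ with $w'$ and $\lambda$ the identity, and then add $d_0$. To lift the gate of a broadcast $u$, lift the gate of $v_u$ and add $d_0$. This works on pairs $(b,b)$ by~\eqref{eq:key}, and the other pairs are sent to $\bot$.

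Finally, for $x\ne0$ the set $F_{1,x}\times F_{1,x}$ lies in a fibre of $Q$. As in Lemma~\ref{lem:dich}, it follows that every $(b,0)$ occurs in the relation. By moves and sums, so does every $(b,b')$. Thus $\D$ resolves $\T_2$.
\end{proof}

\subsection{The obstruction}
Let $\B$ be the pointed algebra on $(M\times M)^n=M^n\times M^n$ generated by the broadcasts over $M\times M$ and by the maps that fix $0$ and act on each wire separately. Let $\C=\F((S_0\times S_0)\cup\{\bot\})$.

Relate $(h,h')$ to $(b,b')$ if $h\in S_b$ and $h'\in S_{b'}$, and relate $\bot$ to everything. This is a simulation of $\A_2$ in $\B$. A move lifts to a map acting on each wire separately. If $v$ lifts to $u$ in $\T$, then its gate lifts to the broadcast $(b,b')\mapsto(ub,0)$. Lemma~\ref{lem:dec}, with $\rho$ applied to both slots, gives $\A_2\prec\B\circ\C$.

We now collect four facts.
\begin{enumerate}[(1)]
\item No member of $\E$ resolves $\T_2$ or $\Y_2$. Indeed, an algebra that resolves either one is divided by $\G'$. To see this, restrict the simulation to the copy of $M$ from Lemma~\ref{lem:TY}, placed in the first slot, and use moves.
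\item $\A_2$ does not resolve $\T_2$, because $|H|^2+1<m^{2n}$.
\item $\B$ does not resolve $\Y_2$. As in Lemma~\ref{lem:TY}, its orbits have at most $m^2+(m^2)!$ elements. But a move with $\lambda r=\max(r-1,1)$ has an orbit of $n$ elements in $S_0\times\{0\}$.
\item $\C$ does not solve $\Pi_2$, by Lemma~\ref{lem:dich2} and $|\C|<|H|^2<m^{2n}$.
\end{enumerate}
By~\eqref{eq:prime} and facts (1)--(3), a member of $\E[\A_2]\cap\E[\B]$ resolves neither $\T_2$ nor $\Y_2$. By Lemma~\ref{lem:dich2} it does not solve $\Pi_2$. By facts (1) and (4), no member of $\E[\C]$ solves $\Pi_2$. Since $\Pi_2$ is prime and $\A_2$ solves it, $(\A_2,\B,\C)$ is an obstruction. This proves Theorem~\ref{thm:aper}.

\section{Ranked Trees and Two-Sided Products}\label{sec:ranked}

Two features of forest algebras might be blamed for the failure. The operation $+$ has a fixed interpretation, and the second factor of a wreath product knows nothing about what lies above a node. In this section we remove both.

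\subsection{Tree algebras}
A \emph{tree algebra} is a finite set with finitely many operations, among them all constants and at least one binary operation. A \emph{polynomial} is an operation given by a term in which each variable occurs exactly once. A simulation is now a relation along which every operation lifts to a polynomial of the same arity. Division means a simulation with fibres of size at most one. Problems and their solvers are defined as before.

A \emph{run} $\beta$ of $\B$ over a ranked alphabet assigns to each letter a polynomial of the same arity. It gives a value $\beta(t)\in B$ to each tree $t$, and a map $\beta(p):B\to B$ to each context $p$ with one hole. Let $t^\beta$ be obtained by adding to the label of each node the $\beta$-values of its children and the map of the context above it. Given a run $\gamma$ of $\C$ over the new alphabet, the function
\[
t\mapsto(\beta(t),\gamma(t^\beta))
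\]
is a \emph{two-sided composition} of $\B$ and $\C$. It is \emph{one-sided} if $\gamma$ ignores the maps of contexts. One-sided composition is the cascade product~\cite{Ricci}. Two-sided composition is modelled on the block product~\cite{EW}.

Fix one of the two kinds. An algebra \emph{decomposes} over $\B$ and $\C$ if some composition of $\B$ and $\C$ determines the value of every tree built from its operations. A class is \emph{closed} if it contains every algebra that decomposes over two of its members. Such a class is closed under division. A problem is \emph{prime} if its non-solvers form a closed class. The definitions in Section~\ref{sec:defs} of a Krohn--Rhodes family and of an obstruction, and Lemma~\ref{lem:obs}, carry over unchanged.

\begin{thm}\label{thm:ranked}
For both kinds of composition, every proper closed class of tree algebras has an obstruction, and hence has no Krohn--Rhodes family.
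\end{thm}

\subsection{Primality}
An operation on a monoid is \emph{neutral} if it returns $h$ whenever one argument is $h$ and all the others are $0$. Derivable sets are now defined using sums and unary polynomials.

\begin{lem}\label{lem:prime2}
Suppose that the operations of a tree algebra on a monoid $H$ are the constants, $+$, and some neutral operations. A problem on it is prime, for both kinds of composition, if every critical pair is spreading.
\end{lem}
\begin{proof}
Write $\alpha(t)\in H$ for the value of a tree $t$ built from the operations. Suppose that a solver decomposes over $\B$ and $\C$. Substitute for each operation a term that lifts it. The labels added inside such a term depend only on the values of its arguments and on the map of the context above it. So we obtain a two-sided composition $(\beta,\gamma)$ that separates any two trees whose $\alpha$-values form a critical pair.

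Suppose that $\B$ is not a solver. Let $I$ be the set of $b\in B$ such that the trees of $\beta$-value $b$ take all $\alpha$-values. It is nonempty because critical pairs are spreading. Let $*$ be the polynomial $\beta(+)$. Draw an edge from $b$ to $c*b\in I$ for all $b,c\in I$, and choose $e$ in a strongly connected component with no outgoing edges.

Let $f$ be $+$ or one of the neutral operations. Then $c=\beta(f)(e,\dots,e)$ is the $\beta$-value of a tree of $\alpha$-value $0$. Hence $c*e\in I$, and $(c*e)*e$ is a successor of $e$. There is a path from it back to $e$. By adding to $f$ suitable trees of $\alpha$-value $0$, we thus obtain a term $f'$ that computes $f$ in $H$ and sends $(e,\dots,e)$ to $e$ in $\B$.

Let $U$ be the monoid of the maps $\beta(p)$, where $p$ acts as the identity on $H$ and $\beta(p)e=e$. Choose such a context $p_0$ with $\varepsilon=\beta(p_0)$ in the minimal ideal of $U$. Fill every variable of $f'$ except the $j$th with a tree of $\beta$-value $e$. The map $u_{f,j}$ of the resulting context does not depend on the trees chosen. Choosing them with $\alpha$-value $0$ shows that $u_{f,j}\in U$, because $f$ is neutral. By minimality of the ideal, there is a context $p_{f,j}$, acting as the identity on $H$ and fixing $e$, such that
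\[
\varepsilon\,u_{f,j}\,\beta(p_{f,j})=\varepsilon .
\]
Put $f''=f'(p_{f,1}x_1,\dots,p_{f,r}x_r)$, where $r$ is the arity of $f$. For a constant $h$, let $h''$ be a tree with $\alpha$-value $h$ and $\beta$-value $e$.

Given a tree $t$, replace each letter $f$ by $f''$ to obtain $t''$. Then $\alpha(p_0t'')=\alpha(t)$ and $\beta(p_0t'')=e$. Inside $p_0t''$, every copy of $f''$ has arguments of $\beta$-value $e$ and lies below a context with map $\varepsilon$. Its new labels therefore depend only on $f$. The new labels of $p_0$ do not depend on $t$. So the $\gamma$-value of the part $t''$ is the value of $t$ under a run of $\C$, and it determines the value of the composition on $p_0t''$. Thus $\C$ is a solver.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ranked}}
Let $\G$ be a tree algebra outside the closed class $\E$, with carrier $G$ and arities at most $k$. Let $M$ be the monoid of subsets of $G\times\{1,\dots,k\}$ under union. Again a sum in $M$ is $0$ only if both terms are $0$.

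The algebra $\G$ divides the tree algebra on $M$ given by the constants, $+$, and all maps fixing $0$. To see this, represent $g$ by $\{(g,1)\}$. Lift an operation $f$ of arity $r\geq1$ to $v_f(\pi_1x_1+\dots+\pi_rx_r)$. Here $\pi_j$ sends $\{(g,1)\}$ to $\{(g,j)\}$, and $v_f$ sends $\{(g_1,1),\dots,(g_r,r)\}$ to $\{(f(g_1,\dots,g_r),1)\}$.

We repeat the construction of Section~\ref{sec:main} with this $M$, replacing unary generators by neutral ternary operations. Every algebra below also has the constants and $+$. For a map $v$ on a monoid, let
\[
v^\sharp(h,k,k')=\begin{cases}v(h)&\text{if }k\ne0\text{ and }k'\ne0,\\ h+k+k'&\text{otherwise.}\end{cases}
\]
Let $\T^\sharp$ be $M^n$ with the operations $u^\sharp$ for all broadcasts $u$. Let $\Y^\sharp$ be $L$ with the operations $v^\sharp$ for all maps $v$ fixing $0$. Let $\C$ be $\overline L$ with all operations of arity at most three. Let $\A^\sharp$ be $H$ with two kinds of neutral operations.
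\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item For each generator $v$ of type (a) or (b), an operation sending $(h,k,k')$ to $v(h)$ if $k$ and $k'$ are both triples with nonzero middle coordinate, to $h+k+k'$ if $k=0$ or $k'=0$, and to $\infty$ otherwise.
\item For each $v:L\to L$ fixing $0$, an operation sending
\[
\bigl((1,x,y),(1,x',y'),(1,x'',y'')\bigr)\quad\text{to}\quad(1,\,x+x'+x'',\,v^\sharp(y,y',y'')),
\]
and all other arguments to their sum.
\end{enumerate}

The old unary generators are recovered as polynomials by fixing the last two arguments. So the earlier proofs of spreading remain valid. By Lemma~\ref{lem:prime2}, the problem $\Pi$ on $\A^\sharp$ is prime, and so are the problems of being divided by $\T^\sharp$ and by $\Y^\sharp$. Also, $\G$ divides $\T^\sharp$ and $\Y^\sharp$. The operations of type~(d) give $\Y^\sharp\prec\A^\sharp$.

A unary polynomial of $\T^\sharp$ is a product of translations, broadcasts, and maps with at most two values. So its orbits still have at most $m+m!$ elements. Since $\Y^\sharp$ has an orbit of $mn-1\geq n$ elements, $\Y^\sharp\nprec\T^\sharp$.

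The relation $h\in S_b$ is a simulation of $\A^\sharp$ in $\T^\sharp$. An operation of type~(c) lifts to $u^\sharp$, where $u$ is the lift of $v$. One of type~(d) lifts to the sum of its three arguments. As $\rho$ is injective on tiles, $\A^\sharp$ decomposes over $\T^\sharp$ and $\C$ by a one-sided composition.

Next, every solver of $\Pi$ is divided by $\A^\sharp$ or by $\T^\sharp$. The proof is that of Lemma~\ref{lem:dich}, with addition in $\D$ replaced by a lift of $+$. The only new point is to lift $u^\sharp$ along $P$. We use a lift of the type~(c) operation for $v_u$, and then add $d_0$. Suppose that the three arguments have fibres containing $S_b$, $S_c$ and $S_{c'}$.
\begin{itemize}
\item If $c$ and $c'$ are nonzero, then $S_c$ and $S_{c'}$ contain triples with nonzero middle coordinate. By~\eqref{eq:key}, the fibre of the result contains $S_{u(b)}$.
\item If $c=0$, then $0\in S_c$, and the fibre of the result contains $S_b+S_{c'}=S_{b+c+c'}$. The case $c'=0$ is symmetric.
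\end{itemize}

We conclude as for Theorem~\ref{thm:main}. We have $\A^\sharp\notin\E[\T^\sharp]$, because $\Y^\sharp$ is not in this class. We have $\A^\sharp\notin\E[\C]$, because neither $\C$ nor any member of $\E$ solves $\Pi$. Finally, $\T^\sharp\notin\E[\A^\sharp]$ by~\eqref{eq:size}, so every solver of $\Pi$ in $\E[\A^\sharp]$ is divided by $\A^\sharp$. Hence no member of $\E[\A^\sharp]\cap(\E[\T^\sharp]\cup\E[\C])$ solves $\Pi$, and $(\A^\sharp,\T^\sharp,\C)$ is an obstruction. \qed

\section{Conclusion and further research}

For words, the irreducible building blocks are prime. For trees they need not be, and enlarging the class of easy algebras does not help. Any list of ``tree groups'' that suffices for decomposition must include algebras that lack the splitting property of groups.

The counterexample does suggest a substitute. The algebra $\A$ is not a product of its prime divisors, but its power is described by two prime \emph{problems}. A closed class contains $\A$ exactly when it contains $\Y$ and a solver of $\Pi$; this follows from Lemmas~\ref{lem:i} and~\ref{lem:dich}. We do not know whether every forest algebra is described by finitely many prime problems in this way.

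We also leave open whether primality of a forest algebra is decidable, since Theorem~\ref{thm:prime} is only a sufficient condition. Finally, our construction depends on the fact that a term cannot copy a subtree. It would be interesting to know whether there are similar obstructions when copying is allowed.

\end{document}
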